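\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rL}{{\rm L}}
\newcommand{\rR}{{\rm R}}

\begin{document}

\begin{frontmatter}

\title{Six limit cycles in a SIRS epidemic model\\ with nonlinear incidence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu, Tang and Zeng (arXiv:2609.38874) recently found a weak focus of order five,
and hence five limit cycles, in the SIRS model with incidence
$\frac{kI^pS}{1+\alpha I^q}$. In their example the death rate is almost equal
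to the rate of loss of immunity. We prove that the model can have six limit
cycles, and that this occurs for every prescribed choice of the recruitment,
death and immunity-loss rates. For each such choice we construct a stable weak
focus of order five which is already surrounded by an unstable limit cycle.
Unfolding the focus gives six nested cycles, three of them stable. The proof
uses a Li\'enard form of the model. The focus conditions are reduced to five
coefficients of one power series, and the large cycle is obtained by comparing
both halves of an orbit with the separatrices of a linear saddle. We do not
prove an upper bound for the number of limit cycles.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{Sec-1}

A stable limit cycle of an epidemic model describes outbreaks which recur
without seasonal forcing. If several such cycles coexist, the size of the
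outbreaks depends on the history of the population as well as on the
parameters. We study how many cycles can coexist in the SIRS model
\begin{equation}\label{sirs}
\left\{
\begin{array}{l}
\dfrac{dS}{dt}=\Lambda-dS-\dfrac{kI^pS}{1+\alpha I^q}+\delta R,\\[2ex]
\dfrac{dI}{dt}=\dfrac{kI^pS}{1+\alpha I^q}-(d+\mu)I,\\[2ex]
\dfrac{dR}{dt}=\mu I-(d+\delta)R.
\end{array}\right.
\end{equation}
The variables count susceptible, infective and recovered individuals. The
positive constants $\Lambda,d,\mu,\delta$ are the rates of recruitment, death,
recovery and loss of immunity. The incidence function is due to Liu, Levin and
Iwasa~\cite{liu}. It contains the saturated incidence of Capasso and
Serio~\cite{capasso} as the case $p=q=1$.

Early work dealt mostly with particular exponents. For $p=q=2$, Ruan and
Wang~\cite{ruan} and Tang et al.~\cite{tang} obtained two limit cycles, and a
Hopf bifurcation of codimension two for general $p=q$ was found by Zhang et
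al.~\cite{zhang}. Hu et al.~\cite{hu} excluded cycles for $p\le1$. Cui and
Zhao~\cite{cui} proved that, for all exponents, a Bogdanov--Takens point has
codimension at most two. For other incidence functions, three small cycles were
obtained by Lu et al.~\cite{lu} and four by Wang and Wu~\cite{wang}.

The closest earlier work, and the largest count known to us, is that of Yu,
Tang and Zeng~\cite{ytz}. By interval computation they certified a weak focus
of order five in \eqref{sirs}, from which five limit cycles bifurcate. Their
point has $d/(d+\delta)\approx0.5004$, so that immunity lasts about as long as
the life expectancy. They conjectured that five is the largest number of
\emph{small-amplitude} cycles. (Their preprint has since been listed under a
title announcing maximal codimension five. We have seen only the first
version.)

The purpose of this paper is to raise the number of limit cycles from five to
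six, and to do so for the whole range of $d$ and $\delta$. The total population
tends to $N=\Lambda/d$, so every periodic orbit of \eqref{sirs} is an orbit of
\begin{equation}\label{planar}
\frac{dI}{dt}=\frac{kI^p}{1+\alpha I^q}(N-I-R)-(d+\mu)I,\qquad
\frac{dR}{dt}=\mu I-(d+\delta)R.
\end{equation}
The feasible region is $\Omega=\{I\ge0,\ R\ge0,\ I+R\le N\}$. Our main result
is the following.

\begin{theorem}\label{main}
Let $\Lambda,d,\delta>0$ be arbitrary. There exist positive $\mu,k,\alpha,p,q$,
with
\[
1.0272<p<1.0274,\qquad 3.2847<q<3.2850,\qquad 61.3<\frac{\mu}{d+\delta}<62.3,
\]
for which the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] System \eqref{planar} has a positive equilibrium ${\rm E_1}$
which is a stable weak focus of order five.
\item[{\rm(ii)}] ${\rm E_1}$ is surrounded by an unstable limit cycle.
\item[{\rm(iii)}] Every neighborhood of $(\mu,k,\alpha,p,q)$ contains a
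nonempty open set on which \eqref{planar}, with $\Lambda,d,\delta$ unchanged,
has at least six nested limit cycles in $\Omega$. Five of them bifurcate from
${\rm E_1}$. Counted from the inside, the six cycles are alternately stable and
unstable.
\end{enumerate}
\end{theorem}

The sixth cycle is not of small amplitude, so the theorem is compatible with
the conjecture of~\cite{ytz}. We take from that paper the scaling of the model
and the approximate position of the weak focus, but the proof does not rely on
its computations. The arithmetic that we need is displayed and can be repeated
with a calculator.

Section~\ref{Sec-2} puts the model in Li\'enard form. Section~\ref{Sec-3}
constructs the weak focus, and Section~\ref{Sec-4} the large cycle.
Theorem~\ref{main} is proved in Section~\ref{Sec-5}, and the remaining
questions are discussed in Section~\ref{Sec-6}.

\section{Dimensionless model and Li\'enard form}\label{Sec-2}

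Let $(I_*,R_*)$ be a positive equilibrium of \eqref{planar}. Following
\cite{ytz}, put
\[
s=\frac{\mu}{d+\delta},\quad r=\frac{d+\mu}{d+\delta},\quad
K=\frac{kI_*^p}{d+\delta},\quad B=\alpha I_*^q,\quad I=I_*x,\quad R=sI_*y,
\]
and multiply time by $d+\delta$. This gives
\begin{equation}\label{scaled}
\dot x=\frac{Kx^p}{1+Bx^q}(A_0-x-sy)-rx,\qquad \dot y=x-y,\qquad
A_0=1+s+\frac{r(1+B)}{K},
\end{equation}
with the equilibrium ${\rm E_1}=(1,1)$. The rates $d$ and $\delta$ impose the
single condition
\begin{equation}\label{nu}
s+1-r=\nu,\qquad \nu:=\frac{\delta}{d+\delta}.
\end{equation}
Conversely, let $N,d,\delta$ be given. Any positive $p,q,B,K,r,s$ satisfying
\eqref{nu} are realized by
\begin{equation}\label{back}
I_*=N/A_0,\qquad \mu=s(d+\delta),\qquad k=K(d+\delta)I_*^{-p},\qquad
\alpha=BI_*^{-q}.
\end{equation}

We introduce the parameters
\begin{equation}\label{newpar}
a=p-1,\quad \beta=q-a,\quad \chi=\frac{K(s+1)}{r},\quad
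f=\frac{B(r\beta+1)}{K},\quad h=\frac{ra-1}{K},\quad \Gamma=\frac r{K^2},
\end{equation}
and the functions
\[
\phi(w)=e^{-aw}+Be^{\beta w},\qquad \psi(w)=\chi(e^w-1)+\phi(w)-1-B.
\]
Define $F$ and $G$ by $F(0)=G(0)=0$ and
\begin{equation}\label{FG}
F'(w)=e^w+fe^{\beta w}-he^{-aw},\qquad G'(w)=\phi(w)\psi(w).
\end{equation}

\begin{lemma}\label{lienard}
In the coordinates $w=\ln x$, $u=A_0-x-sy-r\phi(w)/K$, and after multiplication
of the vector field by $\phi/K>0$, system \eqref{scaled} on $x>0$ becomes
\begin{equation}\label{L}
\dot w=u,\qquad \dot u=-F'(w)\,u-\Gamma G'(w).
\end{equation}
\end{lemma}

\begin{proof}
In the time of \eqref{scaled} we have $\dot w=Ku/\phi$ and
$s(x-y)=u+r\psi/K$. Therefore
$\dot u=-(e^w+r\phi'/K)\dot w-u-r\psi/K$. Multiply both equations by $\phi/K$
and note that $e^w+(r\phi'+\phi)/K=F'$.
\end{proof}

The equilibrium ${\rm E_1}$ is now the origin, and its trace is $h-1-f$.
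\emph{In Sections~\ref{Sec-3} and~\ref{Sec-4} we impose the Hopf condition
$h=1+f$}, and we use $(a,\beta,f,\chi,B)$ as independent parameters. Inverting
\eqref{newpar} gives
\begin{equation}\label{inverse}
r=\frac{f+Bh}{af-\beta Bh},\qquad s+1=\frac{\chi(f+Bh)}{B(a+\beta)},\qquad
K=\frac{\chi r}{s+1}.
\end{equation}
The parameters will range over the box $\cQ$ given by $\xi\in[-1,1]^5$ and
\begin{equation}\label{box}
\begin{aligned}
a&=0.0273089427+1.5\cdot10^{-5}\xi_1,&\qquad
\beta&=3.2575660433+10^{-4}\xi_2,\\
f&=0.00197925199+10^{-6}\xi_3,&
\chi&=0.705126897+4\cdot10^{-5}\xi_4,\\
B&=6.7904125\cdot10^{-6}+4\cdot10^{-8}\xi_5.
\end{aligned}
\end{equation}
Its center is a rounding of the point found in~\cite{ytz}. On $\cQ$,
\begin{equation}\label{ranges}
\begin{gathered}
0.027293<a<0.027324,\qquad 3.2574<\beta<3.2577,\qquad 0.001978<f<0.001981,\\
0.70508<\chi<0.70517,\qquad 6.75\cdot10^{-6}<B<6.84\cdot10^{-6}.
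\end{gathered}
\end{equation}
In particular $F''>0$, the function $\psi$ is convex, and
$\psi'(0)=\chi-a+B\beta>0$. Thus $F$ and $G$ have nondegenerate minima at $0$,
and the eigenvalues at the origin are nonzero and purely imaginary.

We write $\Pi$ for the return map of \eqref{L} on the half-line $w=0$, $u>0$,
and put $\Delta(u)=\Pi(u)-u$. The origin is a weak focus of order $n$ if
$\Delta(u)\sim Cu^{2n+1}$ as $u\to0$, with $C\ne0$. It is stable if $C<0$.

\section{A weak focus of order five for all death and immunity-loss rates}
\label{Sec-3}

\subsection{Focus values}

For a Li\'enard system, the order of a weak focus is found by comparing $F$ and
$G$ on the two sides of the equilibrium. This criterion is classical; see
\cite{blows,christopher}. We use it in a form suited to sums of exponentials.

Consider an interval $[\bar w-\tau,\bar w+\tau]$. Put $T=\tau^2/6$ and
$e^\eta=e^{\bar w}\sinh\tau/\tau$. The mean of $e^{\lambda w}$ over the
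interval is
\[
M_\lambda=e^{\lambda\eta}E_\lambda(T),\qquad
E_\lambda=\frac{\sinh\lambda\tau}{\lambda\tau}
\Big(\frac{\tau}{\sinh\tau}\Big)^{\lambda}.
\]
By \eqref{FG}, the means of $F'$ and $G'$ are
\begin{equation}\label{means}
\begin{aligned}
\cF&=M_1+fM_\beta-hM_{-a},\\
\cG&=\chi M_{1-a}+M_{-2a}-(1+\chi+B)M_{-a}+B\cH+B^2M_{2\beta},
\end{aligned}
\end{equation}
where $\cH=\chi M_{\beta+1}+2M_{\beta-a}-(1+\chi+B)M_\beta$. At $\eta=T=0$ we
have $\cF=\cG=0$ and $\cF_\eta=1+f\beta+ha>0$. Hence $\cF=0$ defines an
analytic function $\eta(T)$ with $\eta(0)=0$. Substituting it into $\cG$ gives
a series
\[
\Phi(T)=\Phi_1T+\Phi_2T^2+\cdots,
\]
whose coefficients are rational functions of the parameters.

\begin{lemma}\label{focus}
If $\Phi_1=\dots=\Phi_{n-1}=0$ and $\Phi_n\neq0$, then
$\Delta(u)\sim C\,\Phi_nu^{2n+1}$ as $u\to0$, with $C>0$.
\end{lemma}

\begin{proof}
Put $X={\rm sgn}(w)\sqrt{2\Gamma G(w)}$, $v=u+F(w)$ and $\tilde F(X)=F(w)$.
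After a positive change of time, \eqref{L} becomes
\[
\dot X=v-\tilde F(X),\qquad \dot v=-X,\qquad
\tilde F(X)=\sum_{j\ge2}b_jX^j,\quad b_2>0.
\]
Let $X_\pm$ correspond to the endpoints $\bar w\pm\tau$ determined by
$\eta=\eta(T)$. Then $\tilde F(X_+)=\tilde F(X_-)$ and
$X_+^2-X_-^2=4\Gamma\tau\Phi(T)$. Since $X_\pm\sim\pm C_1\tau$, we obtain
$X_++X_-\sim C_2\Phi_n\tau^{2n}$, and so
\[
\tilde F(X_+)-\tilde F(-X_+)=\tilde F(X_-)-\tilde F(-X_+)
\sim-C_3\Phi_nX_+^{2n+1}.
\]
Here $C_1,C_2,C_3>0$. Thus the first nonzero odd coefficient of $\tilde F$ is
$b_{2n+1}$, and its sign is opposite to that of $\Phi_n$.

If the odd part of $\tilde F$ is removed, the system is reversible and has a
center. In the coordinates $X=\rho\sin\vartheta$, $v=\rho\cos\vartheta$, the
odd part changes $d\rho/d\vartheta$ by
$-b_{2n+1}\rho^{2n+1}\sin^{2n+2}\vartheta+O(\rho^{2n+2})$. Integration over
$[0,2\pi]$ proves the lemma.
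\end{proof}

From now on all series are taken modulo $T^6$. Taylor expansion gives
\begin{equation}\label{logE}
\ln E_\lambda=\sum_{j=1}^5s_j(\lambda^{2j}-\lambda)T^j,\qquad
(s_1,\dots,s_5)=\Big(1,-\frac15,\frac8{105},-\frac6{175},\frac{32}{1925}\Big).
\end{equation}
Equivalently, with $\omega=\lambda-3$,
\begin{equation}\label{polyE}
E_\lambda=1+\lambda(\lambda-1)\Big(T+\frac{\pi_2}{10}T^2+\frac{\pi_3}{210}T^3
+\frac{\pi_4}{4200}T^4+\frac{\pi_5}{46200}T^5\Big),
\end{equation}
where
\begin{align*}
\pi_2&=4+11\omega+3\omega^2,\\
\pi_3&=-80-122\omega+51\omega^2+54\omega^3+9\omega^4,\\
\pi_4&=1344+1288\omega-1710\omega^2-1153\omega^3+15\omega^4+105\omega^5
+15\omega^6,\\
\pi_5&=-11520-6352\omega+20716\omega^2+11500\omega^3-1927\omega^4
-1944\omega^5-174\omega^6+60\omega^7+9\omega^8.
\end{align*}

\subsection{Values and first derivatives at the center of the box}

Define
\[
\Theta(\xi)=\big(10^6\Phi_1,\ 10^6\Phi_2,\ 10^6\Phi_3,\ 10^6\Phi_4,\
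s+1-r\big).
\]
Our aim is to solve $\Theta(\xi)=(0,0,0,0,\nu)$ for every $\nu\in[0,1]$.

The coefficients of $\eta$ and of the $M_\lambda$ at $\xi=0$ are listed in
Appendix~A. Inserting them in \eqref{means}, and evaluating \eqref{inverse},
we find that at $\xi=0$
\begin{equation}\label{center}
\begin{gathered}
|\Phi_j|<10^{-9}\quad(1\le j\le4),\qquad -17.04<10^6\Phi_5<-17.02,\\
r=62.2836\ldots,\qquad s+1=62.7832\ldots,\qquad |s+1-r-0.4996|<10^{-4}.
\end{gathered}
\end{equation}
The derivative of $\Phi$ with respect to a parameter $\gamma$ is
$\cG_\gamma-\cG_\eta\cF_\eta^{-1}\cF_\gamma$. The same appendix and
\eqref{inverse} therefore give $D\Theta(0)$. Each of its entries differs by
less than $5\cdot10^{-4}$ from the corresponding entry of
\[
J=\begin{pmatrix}
6.3697&-0.7128&-4.8318&-1.6585&0.4669\\
3.9752&-1.6648&-3.2015&0.2141&0.9389\\
-3.0868&0.8665&2.8656&-0.0788&-0.0506\\
2.0786&-0.2560&-1.8553&0.0328&-0.1693\\
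0.0577&-0.0032&0.0535&0.0036&-0.6248
\end{pmatrix}.
\]
With the same error,
\begin{equation}\label{grad5}
10^6\,\nabla\Phi_5(0)=(-1.3077,\ -0.0591,\ 1.0779,\ -0.0157,\ 0.2112).
\end{equation}
The matrix $J$ is invertible. Up to an error of $0.01$ in each entry,
\[
J^{-1}=\begin{pmatrix}
0.06&1.18&3.09&2.61&0.86\\
-0.04&-0.11&1.80&3.05&-1.17\\
0.06&1.33&3.20&1.98&1.25\\
-0.54&0.77&1.94&3.06&-0.23\\
0.01&0.23&0.56&0.41&-1.41
\end{pmatrix}.
\]
Consequently, for $z\in\mathbb R^5$,
\begin{equation}\label{Jinv}
|J^{-1}z|_\infty\le3.3\,(|z_1|+|z_2|+|z_3|+|z_4|)+1.42\,|z_5|.
\end{equation}

\subsection{Second derivatives on the box}

We use the submultiplicative norm $\|\sum_{j=0}^5c_jT^j\|=\sum_{j=0}^5|c_j|$.
The symbols $\partial,\partial_1,\partial_2$ denote derivatives with respect to
$\xi$ along arbitrary vectors of $[-1,1]^5$.

\begin{lemma}\label{second}
On $\cQ$ we have
\[
\|\partial_1\partial_2\Phi\|\le1.1\cdot10^{-7},\qquad
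|\partial_1\partial_2(s+1-r)|\le0.02.
\]
Moreover, $61.8<r<62.8$, $61.3<s<62.3$, $K>0$ and $\Gamma>100$.
\end{lemma}

\begin{proof}
For each exponent $\lambda$ in \eqref{means}, let $l$ bound $|\partial\lambda|$,
and let $e_0,e_1,e_2$ bound the norms of $E_\lambda$ and of its first two
$\lambda$-derivatives. Valid choices are given in the left part of
Table~\ref{bounds}. For the exponents $-a$, $-2a$ and $1-a$ they follow from
\eqref{logE}: the norms of $\ln E_\lambda$ and of its first two derivatives are
at most $0.0762$, $1.44$, $2.01$ on $[-0.055,0]$, and at most $0.067$, $2.38$,
$10.11$ on $[0.972,1]$. For the last three rows, evaluate the polynomials
\eqref{polyE} on $[3.23,3.26]$, $[4.25,4.26]$ and $[6.51,6.52]$. Finally,
$E_1=1$.

\begin{table}[ht]
\centering
\caption{Bounds used in Lemma~\ref{second}.}\label{bounds}
\vspace{1ex}
\begin{tabular}{|c|cccc|ccc|}
\hline
$\lambda$&$10^4l$&$e_0$&$e_1$&$e_2$&$\|M_\lambda\|$&
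$10^4\|\partial M_\lambda\|$&$10^8\|M_\lambda^{(2)}\|$\\ \hline
$1$&0&1&--&--&1.062&0.85&0.68\\
$-a$&0.15&1.08&1.6&4.5&1.09&0.28&0.39\\
$-2a$&0.3&1.08&1.6&4.5&1.09&0.56&1.0\\
$1-a$&0.15&1.07&2.6&17&1.14&1.34&2.1\\
$\beta,\ \beta-a$&1.15&22&28&45&27&112&530\\
$\beta+1$&1&61&120&190&79&430&2400\\
$2\beta$&2&$10^5$&$10^5$&$10^5$&$1.5\cdot10^5$&$1.1\cdot10^6$&$9\cdot10^6$\\
\hline
\end{tabular}
\end{table}

\emph{Step 1: bounds for $\eta$.} Suppose that $\|\eta\|\le0.06$ at a point of
$\cQ$. Write $M'_\lambda$ for the $\lambda$-derivative of $M_\lambda$ at fixed
$\eta$. Then
\[
\|M_\lambda\|\le e^{0.06|\lambda|}e_0,\qquad
\|M'_\lambda\|\le e^{0.06|\lambda|}(0.06e_0+e_1).
\]
The series $\cF_\eta=M_1+f\beta M_\beta+haM_{-a}$ has constant term greater
than $1.033$, and the rest of it has norm less than $0.233$. Hence
$\|\cF_\eta^{-1}\|\le1.25$. Differentiation of $\cF=0$ gives
\[
-\cF_\eta\,\partial\eta=(M_\beta-M_{-a})\,\partial f+fM'_\beta\,\partial\beta
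+hM'_{-a}\,\partial a,
\]
and therefore
\[
\|\partial\eta\|\le1.25\,(28.1+7.2+25.6)\cdot10^{-6}<\varepsilon_0:=8\cdot10^{-5}.
\]
At $\xi=0$ we have $\|\eta\|<0.0576$. By continuity along segments from the
center, $\|\eta\|\le0.06$ and $\|\partial\eta\|\le\varepsilon_0$ hold on all of
$\cQ$.

\emph{Step 2: the bound for $\Phi$.} A superscript $(2)$ will denote the total
derivative $\partial_1\partial_2$ with the terms containing
$\partial_1\partial_2\eta$ omitted. With $\theta=0.06\,l+|\lambda|\varepsilon_0$,
the product rule gives
\[
\|\partial M_\lambda\|\le e^{0.06|\lambda|}(\theta e_0+le_1),\qquad
\|M^{(2)}_\lambda\|\le e^{0.06|\lambda|}
\big[(\theta^2+2l\varepsilon_0)e_0+2\theta le_1+l^2e_2\big].
\]
These inequalities give the right part of Table~\ref{bounds}. From the table,
$\|\cH\|\le156$, $10^4\|\partial\cH\|\le762$, $10^8\|\cH^{(2)}\|\le4100$ and
$\|\cG_\eta\|\le1$. Estimating the terms of \eqref{means} in their order, we
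obtain
\begin{align*}
10^8\|\cF^{(2)}\|&\le0.68+3.30+0.40<4.4,\\
10^8\|\cG^{(2)}\|&\le2.56+1.0+0.90+0.64+0.07<5.2.
\end{align*}
Since $\cF$ vanishes identically,
$\partial_1\partial_2\Phi=\cG^{(2)}-\cG_\eta\cF_\eta^{-1}\cF^{(2)}$. Its norm
is at most $(5.2+1.25\cdot4.4)\cdot10^{-8}<1.1\cdot10^{-7}$.

\emph{Step 3: the bounds for $r$ and $s$.} On $\cQ$ we have
$af-\beta Bh>3.16\cdot10^{-5}$. Logarithmic differentiation of \eqref{inverse}
shows that both $g=r$ and $g=s+1$ satisfy
\[
|\partial\ln g|\le0.007,\qquad |\partial_1\partial_2\ln g|\le5\cdot10^{-5}.
\]
With \eqref{center}, this gives the stated ranges of $r$ and $s$, and
$|\partial_1\partial_2g|\le64\,(0.007^2+5\cdot10^{-5})<0.01$. It also gives
$0<K<0.72$, and hence $\Gamma>100$.
\end{proof}

\subsection{Existence and nondegeneracy of the weak focus}

\begin{proposition}\label{order5}
For every $\nu\in[0,1]$ there is an interior point $C(\nu)$ of $\cQ$ at which
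\[
s+1-r=\nu,\qquad \Phi_1=\Phi_2=\Phi_3=\Phi_4=0,\qquad \Phi_5<0.
\]
The functions $\Phi_1,\dots,\Phi_4$ and $s+1-r$ are local coordinates near
$C(\nu)$.
\end{proposition}

\begin{proof}
We apply the contraction principle to the Newton map
\[
\mathcal N(\xi)=\xi-J^{-1}\big(\Theta(\xi)-(0,0,0,0,\nu)\big)
=-J^{-1}\big(\Theta(\xi)-J\xi-(0,0,0,0,\nu)\big).
\]
Use Taylor's formula, \eqref{center} and Lemma~\ref{second}. The moduli of the
first four components of the last bracket have sum at most
$0.004+20\cdot0.0005+0.055=0.069$. The fifth has modulus at most
$0.5005+0.0025+0.01=0.513$. By \eqref{Jinv},
\[
|\mathcal N(\xi)|_\infty\le3.3\cdot0.069+1.42\cdot0.513<0.96.
\]
In the same way, $D\mathcal N=J^{-1}(J-D\Theta)$ has operator norm at most
\[
3.3\,(0.01+0.11)+1.42\,(0.0025+0.02)<0.43.
\]
Thus $\mathcal N$ has a fixed point in the interior of $[-1,1]^5$, and
$D\Theta$ is invertible there. Finally, \eqref{center}, \eqref{grad5} and
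Lemma~\ref{second} give $10^6\Phi_5<-17.02+2.68+0.055<0$ on all of $\cQ$.
\end{proof}

\begin{remark}
The following comparison is not needed for the proof. In the normalization
of~\cite{ytz}, the fifth focus value at the center of the box is approximately
\[
\frac{231}{1024}\,\frac{KF''(0)}{6^5G''(0)}\,\Phi_5\approx-5.27\cdot10^{-10}.
\]
This agrees with the enclosure certified there.
\end{remark}

\section{A limit cycle of large amplitude}\label{Sec-4}

We show that, for all parameters in $\cQ$, some orbit of \eqref{L} turns once
around the origin and moves outward. The idea of folding the two half-planes of
a Li\'enard system onto each other and comparing half-orbits goes back to
Filippov~\cite{filippov}. As in Coppel~\cite{coppel}, we take $F$ as the
independent variable.

\subsection{A comparison lemma}

Suppose that $w_\rL<0<w_\rR$ satisfy
\begin{equation}\label{level}
G(w_\rL)=G(w_\rR)=Z,\qquad wG'(w)>0\quad\text{on }[w_\rL,w_\rR]\setminus\{0\}.
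\end{equation}
The function $F$ is monotone on each side of $0$. Hence $Z-G$ is a function of
$F$ on $[w_\rL,0]$ and on $[0,w_\rR]$. Call these functions $W_\rL$ and
$W_\rR$, and extend them by zero to larger values of $F$.

\begin{lemma}\label{compare}
Let $P(F)=c(F_*-F)^2$, where $c\Gamma\ge1$ and $F(w_\rR)<F_*<F(w_\rL)$. Assume
that
\begin{enumerate}
\item[{\rm(a)}] $W_\rL\ge P$ on $[0,F_*]$;
\item[{\rm(b)}] for some $F_0\in(0,F_*)$ we have $W_\rR\le P$ on $[F_0,F_*]$,
and
\[
\int_{F_0}^{F_*}(P-W_\rR)\,dF>\int_0^{F_0}\max\{W_\rR-P,0\}\,dF.
\]
\end{enumerate}
Then there is $u_*>0$ such that $\Pi$ is defined on $(0,u_*]$ and
$\Delta(u_*)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the half-orbits.} Let $w_0\in[w_\rL,w_\rR]\setminus\{0\}$, and
follow the orbit through $(w_0,0)$ in either direction of time. On $u=0$ we
have $\dot u=-\Gamma G'(w)$. So, as long as $w\neq0$, the orbit cannot return
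to $u=0$, and $|w|$ decreases. The orbit stays bounded, because $du/dw$ is
bounded where $|u|\ge1$. It cannot tend to the origin inside one quadrant,
because the eigenvalues there are nonzero and purely imaginary. It therefore
reaches the line $w=0$ at a point with $u\ne0$.

Thus $(w_0,0)$ lies on an arc joining the two halves of the $u$-axis. These
arcs are nested, depend continuously on $w_0$, and shrink to the origin as
$w_0\to0$.

Consider the arc through $(w_i,0)$, where $i\in\{\rL,\rR\}$, and its half on
which $u$ has the sign $\sigma=\pm1$. Write $|u|=U(F)$, put $U=0$ for
$F\ge F(w_i)$, and let $A(F)=\int_F^\infty U$. By \eqref{L} we have
$u\,du=-u\,dF-\Gamma\,dG$. Hence
\begin{equation}\label{energy}
U^2=2\Gamma W_i+2\sigma A.
\end{equation}
Let $\kappa$ be the positive root of $\kappa^2=2c\Gamma+\sigma\kappa$. Since
$c\Gamma\ge1$, we have $\kappa\ge1$. Put
\[
Y=F_*-F\in[0,F_*],\qquad D(Y)=A-\tfrac12\kappa Y^2.
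\]
Then $dD/dY=U-\kappa Y$, and \eqref{energy} becomes
\begin{equation}\label{diff}
U^2-\kappa^2Y^2=2\Gamma(W_i-P)+2\sigma D.
\end{equation}
(When $W_i=P$, the lines $U=\kappa Y$ are the separatrices of a linear saddle.)

\emph{Step 2: the left arc.} Here $D(0)>0$, and $U+\kappa Y>0$ on $[0,F_*]$. By
(a) and \eqref{diff},
\[
\frac{dD}{dY}\ge\frac{2\sigma D}{U+\kappa Y}.
\]
Therefore $D(F_*)>0$.

\emph{Step 3: the right arc.} Since
$U^2-\kappa^2Y^2\ge2\kappa Y(U-\kappa Y)$, equation \eqref{diff} gives
\[
\kappa\,\frac{d}{dY}\big(Y^{-\sigma/\kappa}D\big)
\le-\Gamma\,(P-W_\rR)\,Y^{-1-\sigma/\kappa}.
\]
Near $Y=0$ we have $D=-\kappa Y^2/2$ and $P-W_\rR=cY^2$. So we may integrate
from $0$, and there is no boundary term. Because $\kappa\ge1$, the weight
$Y^{-1-\sigma/\kappa}$ is a positive nondecreasing function of $F$. Comparing
it with its value at $F_0$ and using (b), we see that the weighted integral of
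$P-W_\rR$ is positive. Therefore $D(F_*)<0$.

\emph{Step 4: the return map.} The value $Y=F_*$ corresponds to $w=0$. By
Steps 2 and 3, for each sign $\sigma$ the value of $A$ at $w=0$ is smaller for
the right arc than for the left arc. Also, $U^2=2\Gamma Z+2\sigma A$ at $w=0$.
Hence the right arc has its upper endpoint below that of the left arc, and its
lower endpoint below that of the left arc.

There is thus a smaller right arc which ends at the lower endpoint of the left
arc. Let $(0,u_*)$ be its upper endpoint. The orbit from $(0,u_*)$ follows this
arc and then the left arc, so it returns above $(0,u_*)$. By Step 1, $\Pi$ is
defined on all of $(0,u_*]$.
\end{proof}

We shall apply the lemma with
\begin{equation}\label{choice}
c=0.01359,\qquad F_*=24.73,\qquad F_0=13.75,\qquad
w_\rL=-\frac{\ln(1+\chi)}{a}.
\end{equation}
In the next two subsections $x=e^w$, and the parameters satisfy
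\eqref{ranges}. Note that
\begin{equation}\label{Fexp}
F=x-1+\frac f\beta(x^\beta-1)+\frac ha(x^{-a}-1).
\end{equation}

\subsection{The left half-plane}

\begin{lemma}\label{left}
We have $G'<0$ on $[w_\rL,0)$, $Z:=G(w_\rL)<8.386$ and $F(w_\rL)>F_*$.
Moreover, condition {\rm(a)} of Lemma~\ref{compare} holds.
\end{lemma}

\begin{proof}
Put $\zeta=(1+\chi-x^{-a})/a$. It increases from $0$ to $\chi/a$ on
$[w_\rL,0]$, and
\[
-\psi=a\zeta-\chi x+B(1-x^\beta).
\]
Since $x_\rL=e^{w_\rL}<10^{-8}$, we have $\psi(w_\rL)<0$. By convexity,
$\psi<0$ on $[w_\rL,0)$. Also $-\psi<1$ there, and
$dG/d\zeta=(1+Bx^q)\psi$. It follows that
\[
a\zeta-\chi x\le-\frac{dG}{d\zeta}\le a\zeta-\chi x+2B.
\]
Integrating, and using $x\,d\zeta=d(x^{1-a})/(1-a)$, we obtain
\begin{equation}\label{leftG}
Z-G\ge\frac a2\zeta^2-\frac{\chi}{1-a}x^{1-a},\qquad
Z\le\frac{\chi^2}{2a}-\frac{\chi(1-x_\rL^{1-a})}{1-a}+\frac{2B\chi}{a}<8.386.
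\end{equation}
By \eqref{Fexp},
\[
F\ge\frac{h\chi}a-1-\frac f\beta+x-h\zeta\ge24.854+x-h\zeta.
\]
In particular $F(w_\rL)>F_*$.

Now suppose that $F\le F_*$, and put $m=x+0.12$. The last inequality gives
$0\le F_*-F\le h(\zeta-m)$. Since $ch^2\le a/2$, we have
$P\le\frac a2(\zeta-m)^2$. In view of \eqref{leftG}, it remains to prove
\begin{equation}\label{goal}
a\zeta m-\frac a2m^2\ge\frac{\chi}{1-a}x^{1-a}.
\end{equation}

If $x\le10^{-4}$, then the left side is at least
$am^2/2>1.9\cdot10^{-4}$, because $\zeta\ge m$. The right side is less than
$10^{-4}$.

If $10^{-4}\le x\le1$, then $a\zeta>0.418$. The inequality
$x^{1-a}\le a+(1-a)x$ shows that the right side of \eqref{goal} is at most
$\chi x+0.02$, and that $a\zeta x\ge\chi x-a(1-x)$. The convex function
$a(1-x)+am^2/2$ is less than $0.028$ on $[0,1]$. So the left side is at least
$\chi x+0.12\cdot0.418-0.028>\chi x+0.02$. This proves \eqref{goal}.
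\end{proof}

\subsection{The right half-plane}

\begin{lemma}\label{right}
There is $w_\rR>0$ such that \eqref{level} holds and $F(w_\rR)<F_*$. Moreover,
condition {\rm(b)} of Lemma~\ref{compare} holds.
\end{lemma}

\begin{proof}
Let $G_0$ be the function obtained from $G$ by putting $B=0$:
\[
G_0=\chi\Big(\frac{x^{1-a}-1}{1-a}+\frac{x^{-a}-1}{a}\Big)
-\frac{(x^{-a}-1)^2}{2a}.
\]
For $w>0$ we have $G'\ge G_0'=e^{-aw}\big(\chi(e^w-1)+e^{-aw}-1\big)>0$, and so
$G\ge G_0$.

\emph{Step 1: a concavity property.} Let $0<m\le0.65$. The function
\[
G_0'-mF'=e^{-2aw}-(1+\chi-mh)e^{-aw}+\chi e^{(1-a)w}-me^w-mfe^{\beta w}
\]
has three changes of sign in its coefficients. By Descartes' rule for
exponential sums, it has at most three real zeros. It vanishes at $0$ with
derivative $\chi-a-m(1+f\beta+ha)>0$. It is positive near $-\infty$ and
negative near $+\infty$. Hence it has one negative zero and exactly one
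positive zero. Thus $G_0-mF$ first increases and then decreases on
$[0,\infty)$, and its minimum on any compact subinterval is attained at an
endpoint.

\emph{Step 2: a polygonal lower bound.} For fixed $w>0$, the function $F$
increases with $a,\beta,f$, while $G_0$ increases with $\chi$ and decreases
with $a$. Evaluation at the extreme values in \eqref{ranges} gives
\[
\begin{array}{c|cccccc}
x&1&6&9&12&14&17\\ \hline
F\le&0&3.46&6.65&10.59&13.75&19.47\\
G_0\ge&0&2.14&3.85&5.62&6.83&8.65
\end{array}
\]
Let $\ell(F)$ be the piecewise linear function whose vertices are given by the
last two rows. Since $G_0$ increases with $F$, we have $G_0\ge\ell(F)$ at the
vertices. All slopes of $\ell$ lie in $(0,0.65)$. By Step 1,
$G\ge G_0\ge\ell(F)$ for $0\le F\le19.47$.

As $8.65>Z$, the point $w_\rR$ exists and $F(w_\rR)<19.47$. Furthermore,
\[
W_\rR\le V:=\max\{8.386-\ell,\,0\},
\]
where $V$ is extended by zero beyond $19.47$.

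\emph{Step 3: the two integrals.} At the first five vertices, $P-V$ exceeds
\[
-0.08,\quad-0.10,\quad-0.10,\quad-0.05,\quad0.08,
\]
respectively. Between consecutive vertices $F_1<F_2\le F_0$, the function $P-V$
equals its linear interpolant minus $c(F-F_1)(F_2-F)$. Therefore
\[
\int_0^{F_0}\max\{W_\rR-P,0\}\,dF
\le0.1\cdot13.75+\frac c6\big(3.46^3+3.19^3+3.94^3+3.16^3\big)<1.76.
\]
To the right of $F_0$, the function $V$ decreases from $1.556$ to $0$ with
slope $-7/22$. Since $P$ is convex, $P(F_0)>1.556$ and $P'(F_0)>-0.3>-7/22$, we
have $P\ge V$ on $[F_0,F_*]$. Finally,
\[
\int_{F_0}^{F_*}(P-W_\rR)\,dF\ge\frac c3\cdot10.98^3-\frac{11}{7}\cdot1.556^2
>2.19.
\]
This proves (b).
\end{proof}

By Lemma~\ref{second} we have $c\Gamma>1$. Lemmas~\ref{compare}, \ref{left}
and~\ref{right} now give the following result.

\begin{proposition}\label{outer}
At every point of $\cQ$ there is $u_*>0$ such that $\Pi$ is defined on
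$(0,u_*]$ and $\Delta(u_*)>0$.
\end{proposition}

\section{Coexistence of six limit cycles}\label{Sec-5}

\subsection{Proof of Theorem~\ref{main}}

Fix $\Lambda,d,\delta$, define $\nu$ by \eqref{nu}, and take the point $C(\nu)$
of Proposition~\ref{order5}. Formulas \eqref{inverse} and \eqref{back} give
positive values of $\mu,k,\alpha,p,q$. Their ranges follow from \eqref{box} and
Lemma~\ref{second}. Statement (i) follows from Lemma~\ref{focus}.

The function $\Delta$ is analytic on $(0,u_*]$. It is negative on some interval
$(0,\bar u]$ by (i), and positive at $u_*$ by Proposition~\ref{outer}. It
therefore has an isolated zero in $(\bar u,u_*)$ at which it passes from
negative to positive values. This zero is an unstable limit cycle, which proves
(ii).

For parameters near $C(\nu)$, whether or not they satisfy the Hopf condition,
$\Pi$ remains defined and analytic on $(0,u_*]$ and depends continuously on the
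parameters. Near the origin this is seen in polar coordinates, and elsewhere it
follows from transversality. So finitely many strict signs of $\Delta$ survive
any sufficiently small perturbation.

Choose $u_5\in(0,\bar u)$ as small as desired. We make five successive
perturbations. Each is taken so small that it preserves the signs of $\Delta$
at $\bar u$, at $u_*$, and at all points $u_j$ chosen before it.

By Proposition~\ref{order5}, we can vary $\Phi_1,\dots,\Phi_4$ independently
while keeping $s+1-r=\nu$. First make $\Phi_4>0$, keeping
$\Phi_1=\Phi_2=\Phi_3=0$. Lemma~\ref{focus} gives $u_4\in(0,u_5)$ with
$\Delta(u_4)>0$. In the same way make $\Phi_3<0$, then $\Phi_2>0$, and then
$\Phi_1<0$. This produces $u_3>u_2>u_1>0$. Finally decrease $K$ slightly, with
$p,q,B,r,s$ fixed. The trace
\[
h-1-f=\frac{ra-1-B(r\beta+1)}{K}-1
\]
becomes positive, so $\Delta(u_0)>0$ for some $u_0\in(0,u_1)$. The signs are
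now
\[
\begin{array}{c|cccccccc}
u&u_0&u_1&u_2&u_3&u_4&u_5&\bar u&u_*\\ \hline
\Delta(u)&+&-&+&-&+&-&-&+
\end{array}
\]
By analyticity, each of the six changes of sign gives an isolated zero at which
$\Delta$ changes sign in the same direction. These zeros are six nested limit
cycles, alternately stable and unstable from the inside. Five of them cross the
section below $u_5$, and the sixth crosses it above $\bar u$.

Condition \eqref{nu} has been kept throughout, so \eqref{back} realizes the
perturbed system with the given $\Lambda,d,\delta$. Since ${\rm E_1}$ is
nondegenerate, the displayed signs persist on an open set of
$(\mu,k,\alpha,p,q)$.

It remains to see that the cycles lie in $\Omega$. On each of them $I>0$. At a
minimum of $R$ we have $(d+\delta)R=\mu I>0$. At a minimum of $S=N-I-R$, the
first equation of \eqref{sirs} gives $S>0$. This proves (iii). \qed

\begin{remark}
Proposition~\ref{order5} includes $\nu=0$ and $\nu=1$. The same proof therefore
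gives six limit cycles for the SIR model with births and deaths ($\delta=0$),
and for the SIRS model in a closed population of any size $N$
($\Lambda=d=0$).
\end{remark}

\subsection{Dimensional realization and biological interpretation}

Since $d$ and $\delta$ are free, both can be given realistic values. Take
$d=3.42\cdot10^{-5}\ {\rm day}^{-1}$ and $\delta=1/365\ {\rm day}^{-1}$, that
is, a life expectancy of about 80 years and an immune period of one year. Then
Theorem~\ref{main} gives $0.170<\mu<0.173\ {\rm day}^{-1}$, an infectious
period of just under six days. All three rates lie in the reference ranges
of~\cite[Table~1]{ytz}.

For $p>1$ the disease-free equilibrium is asymptotically stable. Hence the
system in Theorem~\ref{main}(iii) has at least four attractors: extinction of
the disease and three different periodic regimes. We have no useful lower bound
for the size of the parameter set on which this happens.

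\section{Conclusion and discussion}\label{Sec-6}

For all recruitment, death and immunity-loss rates, the SIRS model \eqref{sirs}
can have at least six limit cycles. Five come from a weak focus of order five.
The sixth is present before the focus is unfolded, because the focus attracts
while orbits of large amplitude move outward.

Our results are lower bounds. We have not shown that the outer cycle is unique,
and we neither prove nor use the maximality of order five for the weak focus.
Whether \eqref{sirs} can have seven limit cycles remains open. The construction
also requires $q>p$, that is, a nonmonotone incidence function. It would be
interesting to know how many cycles are possible when $q\le p$.

\section*{Appendix A}

All values below refer to the center $\xi=0$ of \eqref{box}. They are
approximations to rational numbers, with an error of at most one unit in the
last displayed place.

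The coefficients $\eta_j$ of $\eta$ are found successively. If
$\eta_1,\dots,\eta_{j-1}$ are known, then
\[
\eta_j=-\frac{1}{1+f\beta+ha}\,[T^j]\,
\cF\big(\eta_1T+\dots+\eta_{j-1}T^{j-1},\,T\big),
\]
where $[T^j]$ denotes the coefficient of $T^j$. The series $E_\lambda$ are
given by \eqref{logE} or \eqref{polyE}. Every $M_\lambda=e^{\lambda\eta}E_\lambda$
has constant term $1$, and the other coefficients are as follows.
{\small
\[
\begin{array}{l|rrrrr}
&T&T^2&T^3&T^4&T^5\\ \hline
\eta&0.0131111953&-0.0155094262&0.0095399989&-0.0058705461&0.0035346073\\
M_{-a}&0.0276966682&-0.0046548010&0.0016841495&-0.0007147914&0.0003278095\\
M_{-2a}&0.0568848930&-0.0084603193&0.0030976880&-0.0013099818&0.0005983834\\
M_{1-a}&-0.0138100219&0.0005160917&-0.0003082721&0.0001700698&-0.0001309338\\
M_{\beta}&7.39688&5.43612&-3.86487&2.48090&-1.50744\\
M_{\beta-a}&7.24666&5.07695&-3.71354&2.43566&-1.51498\\
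M_{\beta+1}&13.92512&32.02335&-0.61924&-6.91649&8.14562\\
M_{2\beta}&36&289&678&215&-296
\end{array}
\]}
The derivatives $M'_\lambda=e^{\lambda\eta}(\eta E_\lambda+dE_\lambda/d\lambda)$
have constant term $0$ and the following coefficients.
{\small
\[
\begin{array}{l|rrrrr}
&T&T^2&T^3&T^4&T^5\\ \hline
M'_{-a}&-1.041507&0.155661&-0.056692&0.023956&-0.010936\\
M'_{-2a}&-1.096125&0.122268&-0.046875&0.019666&-0.008901\\
M'_{1-a}&0.958493&-0.564978&0.339504&-0.202700&0.119710\\
M'_{\beta}&5.5282&13.4215&-5.5144&1.5358&0.4181\\
M'_{\beta-a}&5.47&12.88&-5.56&1.77&0.14\\
M'_{\beta+1}&7.53&43.28&23.36&-26.89&20.67
\end{array}
\]}
The coefficients of $M'_{2\beta}$ are less than $10^3$ in modulus. Furthermore,
\[
\varrho:=\cG_\eta\cF_\eta^{-1}
=0.655676-0.049651\,T-0.008182\,T^2+0.010956\,T^3-0.007782\,T^4+\cdots.
\]
The first four rows of $J$ and the vector \eqref{grad5} are obtained from these
data, the scale factors in \eqref{box}, and the formulas
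\begin{align*}
\Phi_a&=-\chi M'_{1-a}-2M'_{-2a}+(1+\chi+B-h\varrho)M'_{-a}-2BM'_{\beta-a},\\
\Phi_\beta&=B\big[\chi M'_{\beta+1}+2M'_{\beta-a}-(1+\chi+B)M'_\beta\big]
+2B^2M'_{2\beta}-f\varrho M'_\beta,\\
\Phi_f&=-\varrho\,(M_\beta-M_{-a}),\\
\Phi_\chi&=M_{1-a}-M_{-a}+B(M_{\beta+1}-M_\beta),\\
\Phi_B&=\cH-M_{-a}-BM_\beta+2BM_{2\beta}.
\end{align*}

\end{document}
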